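\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,enumerate,tikz}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{claim}{Claim}
\newcommand{\cub}{\operatorname{cub}}
\newcommand{\cor}{\operatorname{cor}}
\usepackage{setspace}

\begin{document}
\onehalfspacing

\title{The Cubicity of Interval Graphs with a Given Claw Number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every interval graph with claw number $\psi$ has cubicity at most $\lceil\log_2\psi\rceil+1$, and that this bound is attained for every power of two $\psi\geq 4$. This settles a problem of Adiga and Chandran (Cubicity of interval graphs and the claw number, J. Graph Theory \textbf{65}, 323--333 (2010)). We also show that, for almost all integers $\psi$, every interval graph with claw number $\psi$ has cubicity exactly $\lceil\log_2\psi\rceil$.

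\bigskip

\noindent {\bf Keywords:} cubicity; claw number; interval graph; unit interval graph
\end{abstract}

\section{Introduction}
The \textit{cubicity} $\cub(G)$ of a graph $G$ is the least $d$ such that $G$ is the intersection graph of axis-parallel closed unit cubes in $\mathbb{R}^d$. It was introduced by Roberts \cite{robcub}, and the graphs of cubicity at most one are the unit interval graphs. The \textit{claw number} $\psi(G)$ is the largest $n$ such that $K_{1,n}$ is an induced subgraph of $G$. Since $\cub(K_{1,n})=\lceil\log_2 n\rceil$, a large claw number forces a large cubicity.

For interval graphs, it is natural to ask whether large stars are the only obstruction. In dimension one they are, by a theorem of Roberts \cite{robind}. Chandran and Mathew \cite{cm} bounded the cubicity of an interval graph of order $n$ by $\lceil\log_2 n\rceil$. Chandran, Francis and Sivadasan \cite{cfs} obtained the bound $\lceil\log_2\Delta\rceil+4$, where $\Delta$ is the maximum degree.

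Adiga and Chandran \cite{ac} proved the bound $\lceil\log_2\psi(G)\rceil+2$, which to our knowledge has not been improved since. They left open whether it is tight, and they could not find any interval graph $G$ with $\cub(G)>\lceil\log_2\psi(G)\rceil$. We resolve both points. Such graphs exist in every dimension $d\geq 2$, but the excess is never more than one. Moreover, an excess can occur only if $\psi(G)$ is a power of two or lies slightly below one.

Our lower bound borrows an idea from, and our upper bounds resemble a step in, the characterization of mixed unit interval graphs by Joos \cite{joos}. There the obstructions come from ladders, along which the rigid representation of a claw is passed on from one step to the next; this rigidity goes back to Dourado et al.\ \cite{dlprs}. The representations come from an ordinary interval representation, by moving endpoints and blowing intervals up without creating an unwanted intersection. We use a ladder of stars $K_{1,2^d}$, which are rigid in dimension $d$. For the upper bounds, we blow every interval up once per coordinate, in such a way that each non-intersection survives at least once.

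Section 2 contains the notation and the earlier theorems that we need. Our results and their proofs are in Section 3.

\section{Preliminary Remarks}
All graphs are finite and simple. To keep $\log_2\psi(G)$ defined, we assume that they have at least one edge. We write $[d]=\{1,\ldots,d\}$.

A \textit{coordinate} of a graph $G$ is a function $f:V(G)\rightarrow\mathbb{R}$ such that $|f(u)-f(v)|\leq 1$ for every edge $uv$. It \textit{separates} two vertices $u$ and $v$ if $|f(u)-f(v)|>1$. A \textit{cube representation} of $G$ is a list $f_1,\ldots,f_d$ of coordinates such that every two distinct nonadjacent vertices are separated by some $f_k$. Considering the centers of the cubes shows that $\cub(G)$ is the least length of such a list.

An \textit{interval representation} $I$ of $G$ assigns a closed interval $I(x)=[\ell(x),r(x)]$ to every vertex $x$, so that two distinct vertices are adjacent exactly if their intervals meet. We write $x\prec y$ if $r(x)<\ell(y)$. This relation is the \textit{interval order} of $I$.

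The case of dimension one is classical.

\begin{thm}[Roberts \cite{robind}]\label{roberts}
An interval graph $G$ satisfies $\cub(G)\leq 1$ if and only if $\psi(G)\leq 2$.
\end{thm}

The next theorem gives the bounds that we sharpen.

\begin{thm}[Adiga and Chandran \cite{ac}]
Every interval graph $G$ satisfies
$$\lceil\log_2\psi(G)\rceil\leq\cub(G)\leq\lceil\log_2\psi(G)\rceil+2.$$
\end{thm}

Its proof divides the vertices into layers and uses one coordinate for each binary digit of the number of a layer. We keep this idea of coding layers by sets.

Our starting representations are supplied by a theorem of Fishburn; see \cite{bit} for a short proof.

\begin{thm}[Fishburn \cite{fishburn}]\label{fish}
Let $L$ be a positive integer. A finite interval order has a representation in which all lengths lie in $[1,L]$ if and only if no element is incomparable to all elements of a chain of size $L+2$.
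\end{thm}

An \textit{$L$-representation} of $G$ is an interval representation in which all lengths lie in $[1,L]$ and no endpoint is an integer. The configuration excluded in Theorem \ref{fish} induces a $K_{1,L+2}$, and integer endpoints can be avoided by a translation. Hence every interval graph $G$ with $\psi(G)\leq L+1$ has an $L$-representation. Note that each interval of an $L$-representation contains an integer.

\section{Results}
We begin with the graphs whose cubicity exceeds the logarithm of their claw number. For $n\geq 2$, let $H_n$ be the intersection graph of the intervals
$$a_i=[i,i]\quad(1-n\leq i\leq 2n-1)\qquad\text{and}\qquad z_i=[i,i+n-1]\quad(1-n\leq i\leq n).$$
Figure \ref{figH} shows $H_4$. All endpoints are integers and every interval contains at most $n$ integers, so no interval meets more than $n$ pairwise disjoint ones. Since $z_i$ is adjacent to $a_i,\ldots,a_{i+n-1}$, we have $\psi(H_n)=n$.

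\begin{figure}[t]
\begin{center}
\begin{tikzpicture}[scale=1]
\foreach \i in {-3,...,7} {
  \fill (\i,0) circle (0.07);
  \node[below] at (\i,0) {$a_{\i}$};
}
\foreach \i/\h in {-3/1,-2/2,-1/3,0/4,1/1,2/2,3/3,4/4} {
  \draw[thick,|-|] (\i,0.6*\h)--(\i+3,0.6*\h) node[midway,above] {$z_{\i}$};
}
\end{tikzpicture}
\end{center}
\caption{The graph $H_4$, which has claw number $4$ and cubicity $3$.}\label{figH}
\end{figure}

Let $f_1,\ldots,f_d$ be a cube representation of a graph, and let $v$ be a neighbor of a vertex $z$. The \textit{corner} of $v$ at $z$ is the set
$$\cor_z(v)=\{k\in[d]: f_k(v)>f_k(z)\}.$$

\begin{lemma}\label{corner}
Let $f_1,\ldots,f_d$ be a cube representation of $G$, and let $S$ be an independent set of neighbors of a vertex $z$.
\begin{enumerate}[(a)]
\item The vertices of $S$ have distinct corners at $z$. In particular, $\psi(G)\leq 2^d$.
\item If $|S|=2^d$, $v\in S$, and $k\in[d]$, then there is a vertex $w\in S$ whose corner differs from that of $v$ exactly in the element $k$. It satisfies $f_k(w)>f_k(v)+1$ if $k\notin\cor_z(v)$, and $f_k(w)<f_k(v)-1$ otherwise.
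\item If $|S|=2^d$, $v\in S$, and $(S\setminus\{v\})\cup\{v'\}$ is another independent set of $2^d$ neighbors of $z$, then $\cor_z(v')=\cor_z(v)$.
\end{enumerate}
\end{lemma}

\noindent
\textit{Proof of Lemma \ref{corner}}:
The value of $f_k$ on a neighbor of $z$ lies in $[f_k(z)-1,f_k(z)]$ or in $(f_k(z),f_k(z)+1]$. Hence $f_k$ can separate two neighbors of $z$ only if $k$ belongs to exactly one of their corners. This gives (a). If $|S|=2^d$, then every subset of $[d]$ is the corner of exactly one vertex of $S$. This gives (c) and the existence of $w$ in (b). Only $f_k$ can separate $v$ and $w$, and the inequalities in (b) follow.
$\Box$

\bigskip

We call the vertex $w$ in (b) the \textit{$k$-partner} of $v$ in $S$.

\begin{lemma}\label{lower}
If $d\geq 2$ and $n=2^d$, then $\cub(H_n)>d$.
\end{lemma}

\noindent
\textit{Proof of Lemma \ref{lower}}:
Suppose that $f_1,\ldots,f_d$ is a cube representation of $H_n$. Replacing $f_k$ by $-f_k$ where necessary, we may assume $f_k(z_0)\geq f_k(z_{1-n})$ for every $k$. Fix $k\in[d]$ and write $g_i=f_k(z_i)$.

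Let $0\leq i\leq n-1$. The set $\{z_{i-n+1},a_{i+1},\ldots,a_{i+n-1}\}$ consists of $n$ independent neighbors of $z_i$. By Lemma \ref{corner} (c), the vertices $z_{i-n+1}$ and $a_i$ have the same corner at $z_i$. The $k$-partner of $z_{i-n+1}$ in this set is adjacent to both $z_i$ and $z_{i+1}$. Thus Lemma \ref{corner} (b) yields
\begin{equation}\label{first}
\begin{cases}
g_i>g_{i-n+1}\ \text{ and }\ g_{i+1}>g_{i-n+1}, & \text{if } k\notin\cor_{z_i}(a_i),\\
g_i<g_{i-n+1}\ \text{ and }\ g_{i+1}<g_{i-n+1}, & \text{otherwise.}
\end{cases}
\end{equation}

Now let $1\leq i\leq n$, and consider the neighbors $a_{i-n+1},\ldots,a_{i-1},z_i$ of $z_{i-n+1}$. Here $z_i$ has the same corner as $a_i$, and its $k$-partner is adjacent to both $z_{i-n+1}$ and $z_{i-n}$. Therefore
\begin{equation}\label{last}
\begin{cases}
g_i>g_{i-n+1}\ \text{ and }\ g_i>g_{i-n}, & \text{if } k\in\cor_{z_{i-n+1}}(a_i),\\
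g_i<g_{i-n+1}\ \text{ and }\ g_i<g_{i-n}, & \text{otherwise.}
\end{cases}
\end{equation}

Since $g_0\geq g_{1-n}$, the first alternative of (\ref{first}) holds for $i=0$. This choice is passed along the ladder. Indeed, the first alternative of (\ref{first}) for $i$ gives $g_{i+1}>g_{i+1-n}$, which forces the first alternative of (\ref{last}) for $i+1$. That in turn gives $g_{i+1}>g_{i+2-n}$, which forces the first alternative of (\ref{first}) for $i+1$, as long as $i+1\leq n-1$. Hence the first alternatives hold throughout. As $k$ was arbitrary,
\begin{equation}\label{corners}
\cor_{z_0}(a_0)=\emptyset,\qquad \cor_{z_1}(a_1)=\emptyset,\qquad \cor_{z_1}(a_n)=[d].
\end{equation}

Choose $k$ such that $f_k$ separates $a_0$ and $a_1$. We have $f_k(a_0)\leq f_k(z_0)\leq f_k(a_1)+1$, and so $f_k(a_1)>f_k(a_0)+1$. Let $w$ be the $k$-partner of $a_1$ in the set $\{a_1,\ldots,a_n\}$ of neighbors of $z_1$. Then $f_k(w)>f_k(a_1)+1>f_k(a_0)+2$. Consequently, $w$ is not adjacent to $z_0$, that is, $w=a_n$. This means $\cor_{z_1}(a_n)=\{k\}$, which contradicts (\ref{corners}) because $d\geq 2$.
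$\Box$

\bigskip

For the upper bounds we use two kinds of coordinates. The first kind comes from blowing all intervals up to a common length. If every vertex $x$ receives a closed interval $J(x)\supseteq I(x)$ of length $L$, then the left endpoint of $J(x)$, divided by $L$, is a coordinate. It separates $x$ and $y$ whenever $J(x)\cap J(y)=\emptyset$.

\begin{lemma}\label{codes}
Let $I$ be an $L$-representation of $G$, and let every vertex $x$ be given a \emph{code} $c(x)\subseteq[q]$. There are $q$ coordinates that together separate every pair $x\prec y$ satisfying at least one of the following conditions:
\begin{enumerate}[(a)]
\item $c(y)\not\subseteq c(x)$;
\item $c(x)\neq[q]$ and $r(y)-r(x)>L$;
\item $c(y)\neq\emptyset$ and $\ell(y)-\ell(x)>L$.
\end{enumerate}
\end{lemma}

\noindent
\textit{Proof of Lemma \ref{codes}}:
For $k\in[q]$, let $J_k(x)=[\ell(x),\ell(x)+L]$ if $k\in c(x)$, and let $J_k(x)=[r(x)-L,r(x)]$ otherwise. In each case we find $k$ such that $J_k(x)$ ends before $J_k(y)$ begins.

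For (a), take $k\in c(y)\setminus c(x)$. Then $J_k(x)$ ends at $r(x)$ and $J_k(y)$ begins at $\ell(y)$.
For (b), take $k\notin c(x)$. Then $J_k(x)$ ends at $r(x)$ and $J_k(y)$ begins no earlier than $r(y)-L$.
For (c), take $k\in c(y)$. Then $J_k(x)$ ends no later than $\ell(x)+L$ and $J_k(y)$ begins at $\ell(y)$.
$\Box$

\bigskip

The second kind of coordinate records the parity of a block.

\begin{lemma}\label{blocks}
Let $I$ be an $L$-representation of $G$, and let $o$ and $P\geq 1$ be integers. For $j\in\mathbb{Z}$, call the open interval $(o+jP,\,o+(j+1)P)$ the \emph{block} with index $j$.
\begin{enumerate}[(a)]
\item There is a coordinate that separates every pair $x\prec y$ such that $I(x)$ is contained in a block and $r(y)$ lies in a block whose index has the other parity.
\item There is a coordinate that separates every pair $x\prec y$ such that $I(y)$ is contained in a block and $\ell(x)$ lies in a block whose index has the other parity.
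\end{enumerate}
\end{lemma}

\noindent
\textit{Proof of Lemma \ref{blocks}}:
Part (b) follows from (a) by reflecting the line. For (a), fix a strictly decreasing function $w:\mathbb{R}\rightarrow(0,1/2)$. Call $x$ \textit{inner} if $I(x)$ is contained in a block. If $r(x)$ lies in the block with index $j$, let
$$
f(x)=\begin{cases}
(-1)^j\left(\frac12+w(r(x))\right), & \text{if $x$ is inner},\\[2pt]
(-1)^j\left(\frac12-w(\ell(x))\right), & \text{otherwise.}
\end{cases}
$$
As $0<|f|<1$, two vertices whose values have the same sign are not separated. Let $f(x)$ and $f(y)$ have opposite signs, so that $|f(x)-f(y)|=|f(x)|+|f(y)|$.

If neither vertex is inner, then this sum is less than $1$. If both are inner, then it exceeds $1$, and the two vertices are nonadjacent because they lie in different blocks. If only $x$ is inner, then the sum equals $1+w(r(x))-w(\ell(y))$, which exceeds $1$ exactly if $x\prec y$. Hence $f$ separates no edge, and it separates all required pairs.
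$\Box$

\bigskip

\noindent
We can now prove the main theorem.

\begin{thm}\label{main}
Every interval graph $G$ satisfies
$$\lceil\log_2\psi(G)\rceil\leq\cub(G)\leq\lceil\log_2\psi(G)\rceil+1.$$
For every $d\geq 2$, the interval graph $H_{2^d}$ has claw number $2^d$ and cubicity $d+1$.
\end{thm}

\noindent
\textit{Proof of Theorem \ref{main}}:
In view of Lemma \ref{corner} (a) and Lemma \ref{lower}, only the upper bound remains. Let $q=\lceil\log_2\psi(G)\rceil$. If $q\leq 1$, then Theorem \ref{roberts} applies. So let $q\geq 2$, put $L=2^q-1$, and fix an $L$-representation $I$ of $G$. We need $q+1$ coordinates that separate all pairs $x\prec y$. Claim \ref{c1} deals with $q\geq 3$, and Claim \ref{c2} with $q=2$.

\begin{claim}\label{c1}
If $q\geq 3$, then $\cub(G)\leq q+1$.
\end{claim}

\noindent
\textit{Proof of Claim \ref{c1}:}
Let $B=2^q-2$, so that $L=B+1$. We use the blocks $(jB,(j+1)B)$, and we call a vertex \textit{inner} if its interval is contained in one of them. Let $f$ be the coordinate that Lemma \ref{blocks} (a) provides for these blocks.

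For $j\in\mathbb{Z}$, let $s_j\in\{1,2,3\}$ be congruent to $j$ modulo $3$. List the $B$ nonempty proper subsets of $[q]$ by nondecreasing size as $C_j(0),\ldots,C_j(B-1)$, in such a way that
$$C_j(0)=\{s_j\},\qquad C_j(1)=\{s_{j+1}\},\qquad C_j(B-1)=[q]\setminus\{s_{j+2}\}.$$
This is possible since $q\geq 3$. Note that $C_j(t')\not\subseteq C_j(t)$ for $t<t'$.

Let $x$ be a vertex, and let $j$ be the index of the block containing $r(x)$. We define $t(x)\in\{0,\ldots,B-1\}$ as follows.
\begin{itemize}
\item If $x$ is not inner, then $t(x)=0$.
\item If $x$ is inner and $(j+1)B-1\in I(x)$, then $t(x)=B-1$.
\item Otherwise, $jB+t(x)$ is the smallest integer in $I(x)$.
\end{itemize}
In all three cases $jB+t(x)\in I(x)$. Put $c(x)=C_j(t(x))$, and take the $q$ coordinates of Lemma \ref{codes} for these codes. No code equals $\emptyset$ or $[q]$.

Let $x\prec y$, and let $i\leq j$ be the indices of the blocks containing $r(x)$ and $r(y)$, respectively. If $i=j$, then $t(x)<t(y)$, and Lemma \ref{codes} (a) applies. So let $i<j$.

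First suppose that $x$ is inner. If $j=i+1$, then $f$ separates $x$ and $y$. Let $j\geq i+2$, so that $r(x)<(i+1)B$ and $r(y)>(i+2)B$. By Lemma \ref{codes} (b), we may assume $r(y)-r(x)\leq B+1$. This implies
$$r(x)>(i+1)B-1\qquad\text{and}\qquad r(y)<(i+2)B+1.$$
As all lengths are at least $1$, we obtain $(i+1)B-1\in I(x)$ and $(i+2)B\in I(y)$. Therefore $c(x)=[q]\setminus\{s_{i+2}\}$ and $c(y)=\{s_{i+2}\}$, and Lemma \ref{codes} (a) applies.

Now suppose that $x$ is not inner. Then $\ell(x)<iB$ and $c(x)=\{s_i\}$. By Lemma \ref{codes} (a), we may assume $c(y)=\{s_i\}$. If $j\geq i+3$, then $r(y)-r(x)>2B\geq L$, and Lemma \ref{codes} (b) applies. So let $j\in\{i+1,i+2\}$.

Then $s_j\neq s_i$, which gives $t(y)\neq 0$. Also $t(y)\neq B-1$, because $C_j(B-1)$ has at least two elements. Thus $y$ is inner and $jB+t(y)$ is the smallest integer in $I(y)$. If $j=i+1$, then $C_j(1)=\{s_{i+2}\}\neq c(y)$, so $t(y)\geq 2$ and $\ell(y)>(i+1)B+1$. If $j=i+2$, then $\ell(y)>(i+2)B\geq(i+1)B+1$. In both cases $\ell(y)-\ell(x)>B+1=L$, and Lemma \ref{codes} (c) applies.
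$\Box$

\begin{claim}\label{c2}
If $q=2$, then $\cub(G)\leq 3$.
\end{claim}

\noindent
\textit{Proof of Claim \ref{c2}:}
Here $L=3$. We define classes $E_k,X_k,O_k,U_k,V_k$ of \textit{index} $k\in\mathbb{Z}$, together with an interval $J(x)\supseteq I(x)$ of length $3$ for every vertex $x$. The table gives the definitions for $k=0$, where $I(x)=[\ell,r]$. The definitions for index $k$ arise by a translation by $4k$.

\begin{center}
\begin{tabular}{c|l|l|c|c}
class & condition & $J(x)$ & $J(x)$ begins in & $J(x)$ ends in\\ \hline
$E_0$ & $0<r<1$ & $[r-3,r]$ & $(-3,-2)$ & $(0,1)$\\
$X_0$ & $\ell<0$ and $r>1$ & see below & $(-2,0)$ & $(1,3)$\\
$O_0$ & $0<\ell<1$ & $[\ell,\ell+3]$ & $(0,1)$ & $(3,4)$\\
$U_0$ & $1<\ell$ and $r<3$ & $[r-3,r]$ & $(-1,0)$ & $(2,3)$\\
$V_0$ & $1<\ell<3<r<4$ & $[\ell,\ell+3]$ & $(1,3)$ & $(4,6)$
\end{tabular}
\end{center}

For $x\in X_0$, let $J(x)=[\ell,\ell+3]$ if $\ell<-1$, let $J(x)=[r-3,r]$ if $r>2$, and let $J(x)=[-1,2]$ otherwise. The first two cases exclude each other.

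The classes partition $V(G)$. Indeed, an interval of $I$ meets at most one of the sets $[4k,4k+1]$. If it meets one, then it belongs to exactly one of $E_k$, $X_k$, and $O_k$. Otherwise it lies in some $(4k+1,4k+4)$ and belongs to exactly one of $U_k$ and $V_k$. Observe also that the intervals in $E_0\cup X_0$ contain $0$, those in $X_0\cup O_0$ contain $1$, those in $U_0$ contain $2$, and those in $V_0$ contain $3$.

Let $f_1$ be the coordinate of Lemma \ref{blocks} (a) for the blocks $(4k,4k+4)$. Let $f_2$ be the coordinate of Lemma \ref{blocks} (b) for the blocks $(4k+1,4k+5)$. Let $f_3$ be the coordinate given by $J$.

Consider a pair $x\prec y$. By periodicity, we may assume that $x$ has index $0$. The right endpoint of every interval of index $k$ lies in $(4k,4k+4)$, so $y$ has nonnegative index. The coordinates $f_1$ and $f_2$ cover the following pairs.
\begin{itemize}
\item If $x\in O_0\cup U_0\cup V_0$ and $y$ has index $1$, then $f_1$ separates $x$ and $y$, because $I(x)\subseteq(0,4)$.
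\item If $x\in E_0\cup X_0\cup O_0$ and $y\in U_0\cup V_0\cup E_1$, then $f_2$ separates them, because $\ell(x)\in(-3,1)$ and $I(y)\subseteq(1,5)$.
\item If $x\in V_0$ and $y\in E_2$, then $f_2$ separates them, because $\ell(x)\in(1,5)$ and $I(y)\subseteq(5,9)$.
\end{itemize}
For all other pairs, we show that $J(x)$ ends before $J(y)$ begins.

If $y$ has index $0$, then the remaining possibilities are $(x,y)\in E_0\times O_0$ and $(x,y)\in U_0\times V_0$. In both of them, $J(x)$ ends at $r(x)$ and $J(y)$ begins at $\ell(y)$.

If $y$ has index $1$, then it remains to consider $x\in E_0\cup X_0$ and $y\notin E_1$. Here $J(x)$ ends before $3$. If $y\notin X_1$, then $J(y)$ begins after $3$. If $y\in X_1$, then $J(x)$ ends no later than $\max\{r(x),2\}$ and $J(y)$ begins no earlier than $\min\{\ell(y),3\}$. The first of these numbers is smaller than the second, since $r(x)<\ell(y)$, $r(x)<3$, and $\ell(y)>2$.

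Finally, let $y$ have index at least $2$. Then $J(y)$ begins after $5$, and even after $6$ if $y\notin E_2$. On the other hand, $J(x)$ ends before $6$, and even before $4$ if $x\notin V_0$. The pairs in $V_0\times E_2$ were treated above.
$\Box$

\bigskip

\noindent
The two claims together prove Theorem \ref{main}. $\Box$

\bigskip

The graphs $H_{2^d}$ use every corner of a cube. Our second theorem shows that the additional coordinate is not needed once a small fraction of the corners is left free.

\begin{thm}\label{almost}
Let $d$ be a positive integer. Every interval graph $G$ with
$$\psi(G)\leq 2^d-(d+7)\,2^{d/2}$$
satisfies $\cub(G)\leq d$.
\end{thm}

\noindent
\textit{Proof of Theorem \ref{almost}}:
The right-hand side is positive only if $d\geq 8$. Let $p=\lfloor(d-3)/2\rfloor$ and $q=d-p$, so that $q\in\{p+3,p+4\}$. Put
$$B=2^q-4p-4\qquad\text{and}\qquad L=(2^p-1)B.$$
Then $B\geq 2$ and
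$$L\geq 2^d-2^q-2^p(4p+4)\geq 2^d-2^p(4p+20)\geq 2^d-(d+7)\,2^{d/2}\geq\psi(G).$$
Hence $G$ has an $L$-representation $I$.

For $s\in[p]$, the \textit{$s$-blocks} are the open intervals $(j2^{s-1}B,\,(j+1)2^{s-1}B)$ with $j\in\mathbb{Z}$. For $s<p$, the midpoint of an $(s+1)$-block divides it into two $s$-blocks. Let $f_s$ be the coordinate of Lemma \ref{blocks} (a) for the $s$-blocks. The \textit{level} of a vertex $x$ is $0$ if $I(x)$ is contained in a $1$-block. Otherwise, it is the largest $s\in[p]$ such that $I(x)$ is contained in no $s$-block.

Call the sets $\{s,p+m\}$ with $s\in[p]$ and $m\in[3]$ \textit{reserved}. Exactly $1+(p+3)+3p=4p+4$ sets are contained in a reserved set. Hence exactly $B-1$ proper subsets of $[q]$ are contained in no reserved set. List them by nondecreasing size as $C(1),\ldots,C(B-1)$. We assign codes as follows.
\begin{itemize}
\item If $x$ has level $0$, choose an integer in $I(x)$. Its residue $t$ modulo $B$ lies in $[B-1]$, and we put $c(x)=C(t)$.
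\item If $x$ has level $s\geq 1$, put $c(x)=\{s,p+m\}$, where $m\in[3]$ is congruent modulo $3$ to the index of the $p$-block containing $r(x)$.
\end{itemize}
We show that $f_1,\ldots,f_p$ and the $q$ coordinates of Lemma \ref{codes} form a cube representation. Let $x\prec y$. No code equals $[q]$, so by Lemma \ref{codes} (a) and (b) we may assume
\begin{equation}\label{near}
c(y)\subseteq c(x)\qquad\text{and}\qquad r(y)-r(x)\leq(2^p-1)B.
\end{equation}

First suppose that $x$ has level $0$. Let $i\leq j$ be the indices of the $1$-blocks containing $r(x)$ and $r(y)$. If $i=j$, then $I(y)$ is contained in this block too, and $c(y)$ comes after $c(x)$ in the list. This contradicts $c(y)\subseteq c(x)$.

Thus $i<j$, and $r(y)-r(x)>(j-i-1)B$ together with (\ref{near}) gives $j-i<2^p$. Hence $i\not\equiv j\pmod{2^p}$, and there is an $s\in[p]$ such that $\lfloor i/2^{s-1}\rfloor$ and $\lfloor j/2^{s-1}\rfloor$ have different parities. These numbers are the indices of the $s$-blocks containing $I(x)$ and $r(y)$. So $f_s$ separates $x$ and $y$.

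Now suppose that $x$ has level $s\geq 1$. Then $c(x)$ is reserved, and $c(y)\subseteq c(x)$ forces $c(y)=c(x)$. So $y$ has level $s$, and the indices of the $p$-blocks containing $r(x)$ and $r(y)$ are congruent modulo $3$. If these indices were distinct, then $r(y)-r(x)>2\cdot 2^{p-1}B$, contrary to (\ref{near}). Hence $r(x)$ and $r(y)$ lie in the same $p$-block. It follows that this block contains $I(y)$, and therefore $s<p$.

Each of $I(x)$ and $I(y)$ is now contained in an $(s+1)$-block and contains its midpoint. As they are disjoint, they lie in different $(s+1)$-blocks, but in the same $p$-block. So there is an $s'$ with $s<s'<p$ such that they lie in the two different halves of one $(s'+1)$-block. These halves are $s'$-blocks with consecutive indices, and so $f_{s'}$ separates $x$ and $y$.
$\Box$

\bigskip

Let $m(\psi)$ be the largest cubicity of an interval graph with claw number $\psi$. Corollary \ref{coro} collects what the two theorems say about this function and about computing the cubicity.

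\begin{coro}\label{coro}
The following statements hold.
\begin{enumerate}[(a)]
\item For every $\psi\geq 1$, we have $m(\psi)\in\{\lceil\log_2\psi\rceil,\lceil\log_2\psi\rceil+1\}$. The larger value is attained for every power of two $\psi\geq 4$.
\item For all but $O(\sqrt{N}\log N)$ integers $\psi\in[N]$, every interval graph with claw number $\psi$ has cubicity exactly $\lceil\log_2\psi\rceil$.
\item The cubicity of an interval graph can be computed in polynomial time up to an additive error of one.
\end{enumerate}
\end{coro}

\noindent
\textit{Proof of Corollary \ref{coro}}:
Part (a) is contained in Theorem \ref{main}. By Theorem \ref{almost} and Lemma \ref{corner} (a), at most $(d+7)2^{d/2}+1$ integers $\psi$ with $2^{d-1}<\psi\leq 2^d$ are exceptions to (b). Summing over $d\leq\lceil\log_2N\rceil$ proves (b). For (c), compute $\psi(G)$ by finding a maximum independent set in each neighborhood, which the greedy algorithm does for interval graphs, and apply Theorem \ref{main}.
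$\Box$

\bigskip

We have not determined which of the two values $m(\psi)$ takes when $2^d-(d+7)2^{d/2}<\psi<2^d$. We also do not know whether the cubicity of an interval graph can be computed exactly in polynomial time.

\end{document}
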